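# Onset and lifetime of the dynamically vanishing order parameter in a large confined Bardeen-Cooper-Schrieffer Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an analytical theory of the dynamical vanishing of the superfluid order parameter after an interaction quench in a harmonically trapped Fermi gas. We treat the three-dimensional Bogoliubov-de Gennes equations for large particle number $N$, without Anderson's approximation. At weak coupling, the order parameter vanishes throughout the cloud once $1/(k_Fa_i)-1/(k_Fa_f)$ exceeds one, for any trap shape. We then show that the resulting state, which is stable in a homogeneous gas, has a finite lifetime in the trap. Atoms from the weakly paired edge move inwards and sharpen the Fermi surface until the Cooper instability returns. We derive a sharp stability criterion covering all pair momenta and a closed formula for the lifetime, which in every axially symmetric trap is shorter than a quarter of the radial period. For spherical and sufficiently elongated traps, we establish the instability at arbitrary coupling on the BCS side. It amplifies perturbations by a factor exponential in $N^{1/3}$.

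## I. Introduction

Ultracold Fermi gases allow the pairing interaction of a superfluid to be changed while the system evolves [1,2]. This has made the nonequilibrium dynamics of the order parameter accessible to experiment. The Higgs mode has been observed in strongly interacting gases [3,4], and the dynamical phases of the Bardeen-Cooper-Schrieffer (BCS) model have been emulated in a cavity [5].

For a homogeneous gas, the mean-field dynamics after an interaction quench is integrable [6] and its long-time behavior is known [7–9]. The order parameter vanishes ("phase I"), approaches a constant ("phase II"), or oscillates persistently ("phase III"). At weak coupling, phase I occurs when the final and initial equilibrium gaps satisfy $\Delta_f/\Delta_i<e^{-\pi/2}$ [7,8], and it lasts as long as the collisionless description holds. Spatial instabilities of initially uniform systems have been found for phase III [10] and for quenched lattice superconductors [11].

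Much less is known for a confined gas. Hannibal *et al.* [12,13] found phase I numerically in a cigar-shaped trap. The order parameter decays to a low plateau and revives at $\tau_{\rm trap}=\pi/\omega_\parallel$, where $\omega_\parallel$ is the longitudinal trap frequency. Their calculations use Anderson's approximation [14] and fewer than $10^4$ atoms, and they locate the transition by a fitting criterion. From ground-state scaling they inferred that the vanishing is robust with respect to size and aspect ratio. A decay and revival of a trapped condensate has also been measured, but in the collision-dominated regime [15]. Semiclassical transport equations have been developed for the collective modes of large trapped superfluids [16]. We are not aware of an analytical result for the onset or the duration of phase I in a trap.

In this paper we determine both for a large cloud. The onset follows from applying the homogeneous solution locally. The duration is set by an effect that is absent both in the homogeneous gas and in Anderson's approximation: the motion in the trap carries atoms with a sharp Fermi edge into the region where pairing is strongest. As a result, the plateau becomes unstable before the revival can take place.

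Section II introduces the model and its large-$N$ limit. In Sec. III A we obtain the onset of the vanishing. Sections III B and III C give the stability criterion and the lifetime, and Sec. III D treats the trap geometry. In Sec. III E we drop the assumption of weak coupling, and in Sec. III F we discuss finite clouds. Section IV summarizes the results.

## II. Theoretical Model

We consider $N$ atoms of mass $m$, divided equally between two spin states, in the potential $V(\mathbf r)=\frac m2\sum_j\omega_j^2x_j^2$. We set $\hbar=1$, $\epsilon_p=p^2/2m$ and $\int_p=\int d^3p/(2\pi)^3$. The contact interaction is related to the scattering length by $1/g=m/(4\pi a)-\int_p1/(2\epsilon_p)$. As in Refs. [12,13], the Bogoliubov-de Gennes (BdG) Hamiltonian contains only the pairing field:

$$
H=\int d^3r\Big[\sum_{s=\uparrow,\downarrow}\Psi_s^\dagger h\Psi_s+\big(\Delta^*\Psi_\downarrow\Psi_\uparrow+\text{h.c.}\big)\Big],\qquad h=-\frac{\nabla^2}{2m}+V-\mu .
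\tag{1}
$$

We define $\rho(\mathbf r_1,\mathbf r_2)=\langle\Psi_\uparrow^\dagger(\mathbf r_2)\Psi_\uparrow(\mathbf r_1)\rangle$ and $F(\mathbf r_1,\mathbf r_2)=\langle\Psi_\downarrow(\mathbf r_2)\Psi_\uparrow(\mathbf r_1)\rangle$, so that $\Delta(\mathbf r)=gF(\mathbf r,\mathbf r)$. Their equations of motion are

$$
\begin{aligned}
i\partial_t\rho&=(h_1-h_2)\rho+\Delta(\mathbf r_1)F^*-\Delta^*(\mathbf r_2)F,\\
i\partial_tF&=(h_1+h_2)F+\Delta(\mathbf r_1)\big[\delta(\mathbf r_1-\mathbf r_2)-\rho^*\big]-\Delta(\mathbf r_2)\rho .
\end{aligned}
\tag{2}
$$

The gas starts in the ground state for $a_i$, with chemical potential $\mu$, and is quenched to $a_f$ at $t=0$. With $E_F=k_F^2/2m=(3N\omega_1\omega_2\omega_3)^{1/3}$, we characterize the quench by

$$
\eta_{i,f}=-\frac1{k_Fa_{i,f}}\ge0,\qquad \kappa=\eta_f-\eta_i>0 .
\tag{3}
$$

We take $N\to\infty$ at fixed $\eta_i$, $\eta_f$ and trap shape. A typical trap frequency $\omega$ then satisfies $\omega/E_F\propto N^{-1/3}$, and the dynamics separates into a fast and a slow stage. We work to leading order in this multiple-scale expansion and estimate the neglected terms in the Appendix.

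### Fast stage

Let $f(\mathbf r,\mathbf p,t)$ and $F(\mathbf r,\mathbf p,t)$ be the Wigner transforms of $\rho$ and $F$. We write $\sigma=1-2f$ and $\xi=\epsilon_p+V(\mathbf r)-\mu$. For $\omega t\ll1$ the gradient terms in Eq. (2) are negligible, and each point evolves as a homogeneous gas:

$$
i\partial_tF=2\xi F+\Delta\sigma,\qquad i\partial_t\sigma=2(\Delta^*F-\Delta F^*),\qquad \Delta=g_f\int_pF .
\tag{4}
$$

Initially $\sigma=\xi/E$ and $F=-\Delta_i/2E$, where $E=\sqrt{\xi^2+\Delta_i^2}$ and $\Delta_i(\mathbf r)$ solves the local gap equation. The region $V>\mu$ is empty.

Following Refs. [6,9], we introduce

$$
A(u)=-\frac1{g_f}-\int_p\frac{\sigma}{2(\xi-u)},\qquad B(u)=\int_p\frac F{\xi-u},\qquad \tilde B(u)=\int_p\frac{F^*}{\xi-u}.
\tag{5}
$$

Equation (4) gives

$$
i\partial_tA=\Delta\tilde B-\Delta^*B,\qquad i\partial_tB=2uB-2\Delta A,\qquad i\partial_t\tilde B=-2u\tilde B+2\Delta^*A .
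$$

Hence $P=A^2+B\tilde B$ is conserved. Its initial value is

$$
P(u)=(b-uG)^2+\Delta_i^2G^2,\qquad G(u)=\int_p\frac1{2E(\xi-u)},\qquad b=\frac{mk_F\kappa}{4\pi}.
\tag{6}
$$

We use the following result of Refs. [8,9]. If $P$ has zeros off the real axis, a finite order parameter survives. If it has none, then $\Delta\to0$, the occupations tend to a limit $f_\infty$, and $B$ and $\tilde B$ dephase to zero. In that case $A$ tends to a function $A_\infty$ with

$$
A_\infty(u)^2=P(u).
\tag{7}
$$

### Slow stage

Suppose that the order parameter has decayed everywhere. The first line of Eq. (2) is then free, and in a harmonic trap its exact solution is classical transport:

$$
f(\mathbf r,\mathbf p,t)=f_\infty(\mathbf r',\mathbf p'),\qquad x_j'=x_jc_j-\frac{p_js_j}{m\omega_j},\qquad p_j'=p_jc_j+m\omega_jx_js_j .
\tag{8}
$$

Here $c_j=\cos\omega_jt$ and $s_j=\sin\omega_jt$. We call this the plateau state. The energy $\xi$ is conserved along each trajectory.

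To test its stability, we add a perturbation $\delta\Delta\propto e^{i\mathbf q\cdot\mathbf r-2iut}$. Since the background has $\Delta=0$, the second line of Eq. (2) gives a closed equation for $\delta F$. For $|u|\gg\omega$ the background is locally uniform and static, and self-consistency yields the usual pairing dispersion relation [17,18]

$$
\mathcal A(u,\mathbf q;\mathbf r,t)\equiv-\frac1{g_f}-\int_p\frac{1-2f(\mathbf r,\mathbf p,t)}{\xi_{\mathbf p}+\xi_{\mathbf q-\mathbf p}-2u}=0 .
\tag{9}
$$

A zero with $\operatorname{Im}u>0$ grows at the rate $\gamma=2\operatorname{Im}u$. The ratio $\gamma/E_F$ is independent of $N$, so that $\gamma\gg\omega$ as assumed. We define the lifetime $t_*$ as the time at which such a zero first appears anywhere in the cloud.

## III. Results

In Secs. III A–III D we consider weak coupling, that is, $\eta_i\gg1$ with $a_i/a_f=\eta_f/\eta_i$ bounded. We neglect exponentially small terms, of order $\Delta_i/E_F$ times powers of $\eta_i$, but keep all powers of $1/\eta_i$.

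### A. Spatial structure and onset of the vanishing

At weak coupling $\mu=E_F$, and the local Fermi momentum is $k_Fw$ with $w=\sqrt{1-V/E_F}$. The density of states per spin is $\nu=mk_Fw/2\pi^2$. The local equilibrium gaps [1] and their logarithmic ratio are

$$
\Delta_{i,f}(w)=\frac8{e^2}E_Fw^2e^{-\pi\eta_{i,f}/2w},\qquad \delta(w)=\ln\frac{\Delta_i}{\Delta_f}=\frac b\nu=\frac{\pi\kappa}{2w}.
\tag{10}
$$

Setting $u=\Delta_i\sinh\theta$, we have $G=\nu(i\pi/2-\theta)/(\Delta_i\cosh\theta)$ in the upper half plane. Equation (6) becomes

$$
D(u;w)^2\equiv\frac{P}{\nu^2}=\delta^2+2\delta\Big(\theta-\frac{i\pi}2\Big)\tanh\theta+\Big(\theta-\frac{i\pi}2\Big)^2 .
\tag{11}
$$

For $\delta<\pi/2$, this function is negative at $u=0$ and positive far up the imaginary axis, where it is real. It therefore has a zero on that axis.

For $\delta>\pi/2$, we note that on the real axis

$$
\operatorname{Re}D^2=\delta^2-\frac{\pi^2}4+\theta^2+2\delta\,\theta\tanh\theta\ \ge\ \delta^2-\frac{\pi^2}4 .
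$$

The function $\operatorname{Re}D^2$ is harmonic and tends to $+\infty$ at infinity, so the same bound holds in the whole upper half plane. There is then no zero, which recovers the homogeneous threshold [7,8]. Moreover, $A_\infty=\nu D$, where $D$ is the root with positive real part. Since $(\operatorname{Re}D)^2\ge\operatorname{Re}D^2$, we obtain the inequality on which our stability analysis rests:

$$
\operatorname{Re}D(u;w)\ \ge\ D(0;w)=\frac\pi2\sqrt{\frac{\kappa^2}{w^2}-1},\qquad \operatorname{Im}u\ge0 .
\tag{12}
$$

By Eq. (10), the fast stage removes the order parameter wherever $w<\kappa$. Every quench towards weaker coupling thus creates an outer shell in phase I. For $\kappa<1$, a core with volume fraction $(1-\kappa^2)^{3/2}$ remains in phase II. The vanishing covers the whole cloud when

$$
\kappa=\frac1{k_Fa_i}-\frac1{k_Fa_f}>1,
\tag{13}
$$

independently of the trap frequencies.

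For $1/(k_Fa_f)=-1.45$, the threshold is $1/(k_Fa_i)=-0.45$. The small systems of Ref. [12] gave values between about $-0.7$ and $-0.55$. This comparison is only indicative, because those couplings are not weak. From now on we assume $\kappa>1$.

### B. Stability of the vanishing order parameter

We next evaluate Eq. (9) in the plateau state. An atom near the Fermi surface at position $\mathbf r$, moving in direction $\mathbf n$, started at a point $\mathbf r'$ with $w'=w(\mathbf r')$. Energy conservation gives $|\mathbf p'|=k_Fw'$, so Eq. (8) implies

$$
\frac{w'}w=|C\mathbf n+\mathbf d|,\qquad C=\operatorname{diag}(c_1,c_2,c_3),\qquad d_j=\frac{m\omega_jx_js_j}{k_Fw}.
\tag{14}
$$

Each direction therefore carries the frozen distribution $\sigma_\infty(\xi;w')$ of its own starting point.

For $|u|\ll E_F$ and $q\ll k_F$, the denominator in Eq. (9) is $2(\xi-u_{\mathbf n})$. Here $u_{\mathbf n}=u+v_F\,\mathbf n\cdot\mathbf q/2$, and $v_F$ is the local Fermi velocity. We split off a filled Fermi sea, which contributes the Cooper logarithm, and obtain

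$$
\frac{\mathcal A}\nu=\left\langle\ln\frac{-2iu_{\mathbf n}}{\Delta_f(w)}-\int d\xi\,\frac{\sigma_\infty(\xi;w')-\operatorname{sgn}\xi}{2(\xi-u_{\mathbf n})}\right\rangle .
\tag{15}
$$

The brackets denote the average over $\mathbf n$.

The same splitting, applied to $A_\infty$ at the starting point, gives

$$
D(u;w')=\ln\frac{-2iu}{\Delta_f(w')}-\int d\xi\,\frac{\sigma_\infty(\xi;w')-\operatorname{sgn}\xi}{2(\xi-u)} .
\tag{16}
$$

We can thus eliminate the integral and find the dispersion function in closed form:

$$
\frac{\mathcal A(u,\mathbf q;\mathbf r,t)}\nu=\left\langle D(u_{\mathbf n};w')+\ln\frac{\Delta_f(w')}{\Delta_f(w)}\right\rangle .
\tag{17}
$$

By Eqs. (10) and (12), its real part is at least

$$
S(\mathbf r,t)=\left\langle\frac\pi2\sqrt{\frac{\kappa^2}{w'^2}-1}-\frac{\pi\eta_f}2\Big(\frac1{w'}-\frac1w\Big)+2\ln\frac{w'}w\right\rangle .
\tag{18}
$$

If $S>0$, Eq. (17) has no zero for any $\mathbf q$. No zero arises outside its range either. When $q$ or $|u|$ reaches the Fermi scale, the Cooper logarithm is absent and the bare term $m/(4\pi|a_f|)$ dominates. The same holds in the exponentially thin layer at the edge where the local Fermi energy is below the central gap.

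For the converse we set $\mathbf q=0$ and $u=i\gamma/2$. The imaginary parts of Eqs. (11) and (16) give

$$
\sigma_\infty=\frac{\theta+\delta\tanh\theta}{\operatorname{Re}D},
$$

which is odd in $\xi$ and positive for $\xi>0$. By Eq. (16), $D(i\gamma/2;w')$ is then real and increases with $\gamma$. Hence $\mathcal A/\nu$ increases from $S$ to $+\infty$, and it has a zero if $S<0$. We have obtained a sharp criterion:

$$
\text{the plateau state is stable where }S>0\text{ and unstable where }S<0 .
\tag{19}
$$

In a homogeneous gas $w'=w$ and $S=D(0;w)>0$, so phase I is stable at all pair momenta. In the trap, the atoms at the center have $w'<1$. They were paired with a smaller gap, and their Fermi edge is correspondingly sharper. This lowers $S$.

### C. Lifetime of the plateau

To find the first instability we must control $S$ at all positions. It turns out that one geometrical function suffices:

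$$
R(t)=\Big\langle\Big(\sum_jn_j^2\cos^2\omega_jt\Big)^{-1/2}\Big\rangle\ \ge1 .
\tag{20}
$$

At the trap center $\langle1/w'\rangle=R$. Elsewhere we have

$$
\langle w/w'\rangle\le R .
\tag{21}
$$

This is a form of Newton's theorem on the potential of an ellipsoidal shell. To verify it, we write $1/|\mathbf v|=2\langle\delta_{\rm D}(\mathbf e\cdot\mathbf v)\rangle_{\mathbf e}$, where $\delta_{\rm D}$ is the Dirac function and $\mathbf e$ runs over the unit sphere. At fixed $\mathbf e$, the projection $\mathbf e\cdot C\mathbf n$ is uniformly distributed between $\pm|C\mathbf e|$. Therefore

$$
\Big\langle\frac1{|C\mathbf n+\mathbf d|}\Big\rangle_{\mathbf n}=\Big\langle\frac{\Theta(|C\mathbf e|-|\mathbf e\cdot\mathbf d|)}{|C\mathbf e|}\Big\rangle_{\mathbf e}\le R .
$$

We first bound $S$ from below. Let $Q=\sqrt{\kappa^2-1}$. For $w'\le1$,

$$
\frac\kappa{w'}-\sqrt{\frac{\kappa^2}{w'^2}-1}=\frac{w'}{\kappa+\sqrt{\kappa^2-w'^2}}\le\kappa-Q .
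$$

Jensen's inequality and Eq. (21) give $\langle\ln(w'/w)\rangle\ge-\ln R$. Inserting these bounds into Eq. (18), we find

$$
S(\mathbf r,t)\ge\frac\pi{2w}(\eta_f-\eta_iR)-\frac\pi2(\kappa-Q)-2\ln R .
$$

As long as $R<\eta_f/\eta_i$, the right-hand side is smallest at $w=1$. Using $\ln R\le R-1$, we then have throughout the cloud

$$
S(\mathbf r,t)\ge\frac\pi2\Big[Q-\Big(\eta_i+\frac4\pi\Big)(R-1)\Big].
\tag{22}
$$

For an upper bound we go to the center, where the logarithm in Eq. (18) is nonpositive. With $y=1/w'\ge1$, the concave function $\sqrt{\kappa^2y^2-1}$ lies below both $\kappa y$ and its tangent $Q+\kappa^2(y-1)/Q$. This yields

$$
S(0,t)\le\frac\pi2(\eta_f-\eta_iR),\qquad S(0,t)\le\frac\pi2\big[Q-(\eta_i-\alpha)(R-1)\big],
\tag{23}
$$

with $\alpha=\kappa/[Q(\kappa+Q)]$.

The first inequality shows that the plateau is unstable whenever $R>a_i/a_f$. For $\eta_i>\alpha$, the second combines with Eq. (22) to give

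$$
\frac Q{\eta_i+4/\pi}\ \le\ R(t_*)-1\ \le\ \frac Q{\eta_i-\alpha}.
\tag{24}
$$

The two bounds merge at weak coupling. For $\kappa$ bounded away from one, the lifetime is therefore fixed by

$$
\boxed{\,R(t_*)=1+\frac{\sqrt{\kappa^2-1}}{\eta_i}\Big[1+O(1/\eta_i)\Big].}
\tag{25}
$$

Two limits are particularly simple. For $\kappa\gg1$ the condition reads $R(t_*)\simeq a_i/a_f$. For $\kappa\ll\eta_i$ we may expand $R\simeq1+t^2\sum_j\omega_j^2/6$, which gives

$$
t_*\simeq\left[\frac{6\sqrt{\kappa^2-1}}{\eta_i\,(\omega_1^2+\omega_2^2+\omega_3^2)}\right]^{1/2}.
\tag{26}
$$

### D. Impact of the aspect ratio

We now consider an axially symmetric trap with aspect ratio $\lambda=\omega_\perp/\omega_\parallel$. For $\lambda\ge1$ and $\omega_\perp t<\pi/2$, Eq. (20) gives

$$
R=\int_0^1\frac{dx}{\sqrt{c_\perp^2+(c_\parallel^2-c_\perp^2)x^2}}=\frac{\operatorname{arcosh}(c_\parallel/c_\perp)}{\sqrt{c_\parallel^2-c_\perp^2}} .
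\tag{27}
$$

The integral diverges as $c_\perp\to0$, and this remains true for $\lambda<1$. Thus $R$ exceeds any given ratio $a_i/a_f$ before the end of a radial quarter period:

$$
\boxed{\,t_*<\frac\pi{2\omega_\perp}=\frac{\tau_{\rm trap}}{2\lambda}.}
\tag{28}
$$

In a large cigar-shaped cloud the plateau is therefore limited by the radial motion. It ends long before $\tau_{\rm trap}$.

At fixed $\omega_\perp t$, the function $R$ decreases with $\lambda$. It interpolates between

$$
R=\frac1{\cos\omega_\perp t}\quad(\lambda=1),\qquad R=\frac{\operatorname{artanh}(\sin\omega_\perp t)}{\sin\omega_\perp t}\quad(\lambda\to\infty).
\tag{29}
$$

For example, for $a_i/a_f=3/2$ and $\kappa\gg1$, the product $\omega_\perp t_*$ rises only from $0.84$ to $1.03$ over this range.

We can also identify all harmonic traps in which a strong quench avoids the instability. By Eq. (20), $R$ is unbounded exactly when two of the cosines can become arbitrarily small at the same time. For a given pair, this happens if and only if their frequency ratio is irrational or a ratio of two odd integers.

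Consequently, $R$ has a finite maximum only if the frequencies are proportional to integers containing three different powers of two, such as $1:2:4$. In these traps, Eq. (22) shows that a quench with $Q>(\eta_i+4/\pi)(R_{\max}-1)$ leaves the plateau stable up to the revival, at which all $s_j$ vanish. In every other harmonic trap the instability comes first.

### E. Beyond weak coupling

The quenches of Ref. [12] start close to resonance, so we now allow arbitrary $\eta_f>\eta_i\ge0$. We assume that the fast stage removes the order parameter at every point, since otherwise there is no plateau state. We will show the following.

*There is a number $c_0>0$, depending only on $\eta_i$ and $\eta_f$, such that the trap center is unstable whenever all three $|\cos\omega_jt|$ are smaller than $c_0$.*

We begin with the case $c_1=c_2=c_3=0$. By Eq. (8), an atom at the center with kinetic energy $\epsilon$ started from rest, at a point with local chemical potential $\mu'=\mu-\epsilon$. The distribution at the center is therefore $f_b(\mu-\epsilon)$ for $\epsilon<\mu$ and zero for $\epsilon>\mu$. Here $f_b(\mu')$ is the frozen occupation at zero momentum.

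To find $f_b$, we take the imaginary part of Eq. (7) just above the real axis. Let $\nu(\epsilon)=m\sqrt{2m\epsilon}/2\pi^2$. Since $\operatorname{Im}A_\infty=-\pi\nu\sigma_\infty/2$ and $\operatorname{Im}G=\pi\nu/2E$, we obtain

$$
\sigma_\infty(\xi)=\frac{b\,\xi-E^2\operatorname{Re}G}{E\operatorname{Re}A_\infty}.
\tag{30}
$$

At the bottom of the band, $\xi=-\mu'$, the function $G$ takes the positive value $G_0=\int_p1/(2E\epsilon_p)$. The function $A_\infty$ is positive there as well, because all three terms in the representation (32) below are positive for any occupation when $z\le0$. With $E_0^2=\mu'^2+\Delta_i^2$, we find

$$
2f_b-1=\frac{b\mu'+E_0^2G_0}{E_0\sqrt{(b+\mu'G_0)^2+\Delta_i^2G_0^2}}>0 .
\tag{31}
$$

Thus $f_b>1/2$ everywhere in the cloud.

Next we consider the edge, $\mu'\to0$. Squaring Eq. (31) gives

$$
1-(2f_b-1)^2=\frac{b^2\Delta_i^2}{E_0^2\,[(b+\mu'G_0)^2+\Delta_i^2G_0^2]}\le\frac{\Delta_i^2}{E_0^2}.
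$$

For $\eta_i>0$, it follows that $f_b\to1$ faster than any power of $\mu'$. At unitarity, $\Delta_i\propto\mu'$ and $G_0\propto\mu'^{-1/2}$, so $f_b$ tends to a constant above $1/2$ with corrections of order $\sqrt{\mu'}$. In both cases the distribution at the center jumps across $1/2$ at $\epsilon=\mu$, and it is Hölder continuous on either side.

With $z=\mu+u$ and $\mathbf q=0$, Eq. (9) becomes

$$
\mathcal A=\frac m{4\pi|a_f|}+\frac m{4\pi}\sqrt{-2mz}+\int_0^\infty d\epsilon\,\frac{\nu(\epsilon)f(\epsilon)}{\epsilon-z}.
\tag{32}
$$

We count its zeros by following its phase around the upper half plane, as in Penrose's criterion for plasmas [19].

1. For $z\le0$, $\mathcal A$ is positive and its phase is zero.
2. For $0<z<\mu$, we have $\operatorname{Im}\mathcal A=\pi\nu(f-\frac12)>0$, so the phase lies between $0$ and $\pi$.
3. On a small semicircle around $z=\mu$, the jump makes $\operatorname{Re}\mathcal A$ logarithmically large and negative, while $\operatorname{Im}\mathcal A$ stays bounded. The phase is close to $\pi$.
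4. For $z>\mu$, we have $\operatorname{Im}\mathcal A=-\pi\nu/2<0$. The phase lies between $\pi$ and $2\pi$ and tends to $3\pi/2$.
5. On the large semicircle the square root dominates and adds $\pi/2$.

The total change is $2\pi$. There is thus exactly one unstable mode, however weak the final attraction.

For small nonzero $c_j$, the distribution at the center is bounded and has bounded support. By Eqs. (8) and (30), it converges almost everywhere to the distribution above as $c_j\to0$. Hence $\mathcal A$ converges locally uniformly for $\operatorname{Im}u>0$, and the zero persists by Rouché's theorem. In units of $E_F$, this problem depends on the trap only through the $c_j$, which proves the statement. The same argument shows that the instability extends over a macroscopic region around the center.

For every odd integer $\lambda$, including the spherical trap, all cosines vanish at $\tau_{\rm trap}/2$. Therefore $t_*<\tau_{\rm trap}/2$ in these traps. For any $\lambda\ge1$, there is a time within $\pi/2\omega_\perp$ of $\tau_{\rm trap}/2$ at which $c_\perp=0$ and $|c_\parallel|\le\pi/2\lambda$. All traps with $\lambda>\pi/2c_0$ thus also become unstable before the revival. We have not determined $c_0$ explicitly.

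### F. Large but finite systems

During an unstable interval, a perturbation at the center is amplified by $e^\Gamma$, where to leading order

$$
\Gamma=\int\gamma(t)\,dt\ \propto\ \frac{E_F}\omega\ \propto\ N^{1/3}.
\tag{33}
$$

Any seed that is not exponentially small in $N^{1/3}$ therefore drives the gas out of the plateau state.

For a spherical trap, $\Gamma$ has a simple form when $\eta_i\gg1$ at fixed $a_i/a_f>1$. All atoms on the central Fermi surface have $w'=|\cos\omega t|$. For $w'<a_f/a_i$, their gap $\Delta_i(w')$ is exponentially smaller than the central gap $\Delta_f(1)$. Equation (15) then reduces to the Cooper logarithm and gives $\gamma=\Delta_f(1)$, the full growth rate of an unpaired Fermi sea. Hence

$$
\Gamma\simeq\frac{2\Delta_f(1)}\omega\arcsin\frac{a_f}{a_i}.
\tag{34}
$$

These results do not conflict with the simulations of Ref. [12]. For $E_F=3.5\,\omega_\perp$ and $\eta_f=1.45$, Eq. (10) gives the estimate $\Delta_f\approx0.4\,\omega_\perp$, so those systems lie outside our regime.

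Our results do affect the extrapolation made there to $N=10^6$ and $\lambda=5$. For that cloud $\Delta_f\approx9\,\omega_\perp$, and the aspect ratio is odd, so Sec. III E applies. Anderson's approximation cannot describe the instability in such a cloud. It keeps only the elements of $\rho$ that are diagonal in the oscillator eigenstates. The distribution is then stationary once $\Delta$ has vanished, and the transport (8) is lost.

Our analysis has three limitations. First, it is collisionless. In a real gas the relaxation rate, of order $(k_Fa_f)^2\Delta_i^2/E_F$, must be small compared with $\omega$. At weak coupling this is compatible with $\omega\ll\Delta_f$ for $a_i/a_f<2$.

Second, like Refs. [12,13], we omit the Hartree potential. Its quench can shift the Fermi surface, and deform it in an anisotropic trap, by more than the gap. We have not analyzed this effect.

Third, we have determined when the plateau loses stability and how fast perturbations grow. We have not calculated the size of the seed or the subsequent nonlinear state.

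## IV. Conclusion

We have derived the onset and the lifetime of the dynamically vanishing order parameter in a large, harmonically trapped Fermi gas, starting from the BdG equations without Anderson's approximation. At weak coupling, the vanishing spreads inwards from the edge as the quench becomes stronger. It reaches the center at $1/(k_Fa_i)-1/(k_Fa_f)=1$ for every trap shape.

The resulting plateau is stable where the explicit function $S$ of Eq. (18) is positive and unstable where it is negative. This leads to the lifetime (25), which is shorter than a radial quarter period in every axially symmetric trap. Only three different, suitably commensurate frequencies can protect the plateau up to its revival.

In spherical and sufficiently elongated traps, the instability occurs at any coupling on the BCS side, including quenches from unitarity. In these large clouds, phase I is therefore a transient, ended by the motion in the trap even in the absence of collisions.

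## Appendix: Terms neglected in the large-$N$ limit

Here we estimate the terms dropped in Eqs. (4) and (8). In any fixed interior part of the cloud, the gradient corrections to Eq. (4) are of order $\omega/E_F$ and act for a time of order $1/E_F$, with $N$-independent coefficients. They vanish as $N\to\infty$.

On the slow scale, the remaining pair amplitude obeys the Schrödinger equation of two particles in the trap. This separates into center-of-mass and relative motion. Pairs from the interior have an $N$-independent size. The relative propagator has modulus $\prod_j(m\omega_j/4\pi|s_j|)^{1/2}$, and the center-of-mass evolution is unitary. The root-mean-square amplitude at contact is therefore reduced by a factor of order

$$
\prod_j\min\left\{1,\Big(\frac{\omega_j}{E_F|\sin\omega_jt|}\Big)^{1/2}\right\}.
\tag{A1}
$$

While the plateau is stable, self-consistency changes this estimate only by a bounded factor. For $\omega t\ll1$, it gives an integrable $t^{-3/2}$ tail.

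The effect on the occupations is controlled by $\int|\Delta|\,dt$. Over an interval of order $1/\omega$ in the slow stage, Eq. (A1) makes this integral of order $N^{-1/6}$. It acquires at most a factor $\ln N$ if one or two of the $s_j$ pass through zero. A revival of order one requires all three to vanish together. At the zeros of the $c_j$, the center-of-mass motion focuses the residual amplitude into a region of microscopic width, which contains a vanishing fraction of the atoms.

Finally, the local description fails in a shell at the edge where $\Delta_i\lesssim\omega$. For $\eta_i>0$, Eq. (10) shows that its relative volume is of order $1/\ln^2N$. At unitarity it shrinks as a power of $N$. The distribution is modified there only in an energy interval that tends to zero in units of $E_F$, so the limit of Eq. (9) at fixed $\operatorname{Im}u>0$ is unchanged.
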